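\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Grow-up for inhomogeneous semilinear heat equations below the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation with the exponential nonlinearity and a time-independent inhomogeneous term $f$ in a bounded domain. Unbounded global solutions are known for $N\ge 10$, where they approach a stable singular steady state. For $3\le N\le 9$ and $f=0$, Fila and Pol\'a\v{c}ik proved that radial global solutions are bounded.

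We show that the threshold $N=10$ disappears when radial symmetry is dropped. In the unit ball of $\R^3$ we construct a smooth $f$ and a global classical solution which converges to a singular steady state of infinite Morse index. Its maximum is $\kappa\log t+O(1)$, where $\kappa>0$ is any sufficiently small number. The construction extends to all higher dimensions, so that grow-up occurs for some smooth domain and some smooth $f$ if and only if $N\ge 3$.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^N$ be a smooth bounded domain. The subject of this paper is the problem
\begin{equation}\label{P}
\begin{cases}
\pl_t u-\Delta u=\lambda e^u-f(x), & x\in\Omega,\ t>0,\\
u=0, & x\in\pl\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in \Omega,
\end{cases}
\end{equation}
where $\lambda>0$, $f\in C^\infty(\overline\Omega)$ and $u_0\in C^0(\overline\Omega)$. We say that a solution \emph{grows up} if it is classical for all $t>0$ and is unbounded. Write $f=\Delta\log K$ with $K=1$ on $\pl\Omega$. Then $\tilde u=u-\log K$ solves
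\[
\pl_t\tilde u-\Delta\tilde u=\lambda K(x)e^{\tilde u}.
\]
Thus the inhomogeneous term amounts to a smooth positive weight in the Frank-Kamenetskii equation.

In the ball, the singular steady state $-2\log|x|$ of the homogeneous problem is stable exactly when $N\ge10$ (see \cite{JL,PV}). The global solutions reflect this as follows.
\begin{prop}[see \cite{FP,PV,DGLV,K}]\label{known}
Let $\Omega=B_1$ and $f=0$.
\begin{enumerate}[(i)]
\item If $3\le N\le 9$, every radial global classical solution is bounded.
\item If $N\ge10$, $\lambda=2(N-2)$ and $0\le u_0\le-2\log|x|$, the solution grows up, and $\|u(t)\|_{L^\infty}/t$ has a positive limit.
\end{enumerate}
\end{prop}
Assertion (i) is due to Fila and Pol\'a\v{c}ik \cite{FP}; see \cite{FK} for more general nonlinearities. The rate in (ii) was found in \cite{DGLV} for $N\ge11$. For $N=10$ it was predicted in \cite{GK} and proved by Kumagai \cite{K}. For radial $f$ and data below the extremal solution, Kumagai and Oka \cite{KO} and Kumagai \cite{K} related grow-up to the stability of the singular steady state and computed the rates. They showed in particular that such solutions never grow up when $N\le9$. For supercritical powers in convex domains, global solutions are bounded without any symmetry \cite{CDZ}, but in that problem there is no nontrivial steady state to approach.

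These results suggest that grow-up for \eqref{P} requires $N\ge10$, because in lower dimensions the singular steady state has infinite Morse index. Our main theorem shows that this is false, already in the physical dimension.

\begin{thm}\label{main}
Let $N=3$, $\Omega=B_1$ and $\lambda=2$. There is $\kappa_0>0$ with the following property. For every $\kappa\in(0,\kappa_0]$ and $\delta\in(0,1)$ there exist $K,u_0\in C^\infty(\overline{B_1})$ with
\[
|K-1|<\delta\ \text{ in }B_1,\qquad K=1\ \text{ outside }B_\delta,\qquad u_0\ge\log K,
\]
such that the solution of \eqref{P} with $f=\Delta\log K$ is global and satisfies:
\begin{enumerate}[(i)]
\item $\|u(t)\|_{L^\infty(B_1)}=\kappa\log t+O(1)$ as $t\to\infty$;
\item $u(t)\to u_\infty$ in $L^2(B_1)\cap C^2_{\rm loc}(\overline{B_1}\setminus\{0\})$, where $u_\infty$ is a weak stationary solution of infinite Morse index and $u_\infty=-2\log|x|+o(1)$ as $x\to0$.
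\end{enumerate}
\end{thm}

The same construction identifies the dimensions in which grow-up is possible.

\begin{thm}\label{dim}
\begin{enumerate}[(i)]
\item If $N\le2$, every global classical solution of \eqref{P} is bounded.
\item If $N\ge3$ and $\kappa\in(0,\kappa_0]$, there exist a smooth bounded domain $\Omega\subset\R^N$, $f\in C_c^\infty(\Omega)$ and $u_0\in C^\infty(\overline\Omega)$ such that the solution of \eqref{P} with $\lambda=2$ is global and $\|u(t)\|_{L^\infty}=\kappa\log t+O(1)$.
\end{enumerate}
\end{thm}

\begin{remark}
Assertion (i) is essentially known (see Fila \cite{F}); a short proof is given in the appendix. For $N\ge4$, the domain in (ii) is a tubular neighborhood of an $(N-3)$-sphere. Our $f$ is not radial, changes sign and is not analytic. We do not decide whether non-radial solutions can grow up when $f=0$ and $3\le N\le9$. Theorem \ref{main} shows that a proof of boundedness in that case cannot be stable under localized, uniformly small changes of the weight.
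\end{remark}

Let us describe the mechanism. Near its maximum the solution is close to an entire radial steady state of height $2s$, which we call a bubble. For $N=3$ the bubble oscillates around the singular solution with amplitude $e^{-s/2}$. This produces the infinitely many folds of the bifurcation curve in \cite{JL}. At each fold a stable direction becomes unstable. A solution with $s\to\infty$ must therefore pass from an attracting to a repelling branch infinitely many times. In the theory of slow-fast systems such a passage is called a canard \cite{BCDD}, and it costs one parameter.

Although $K$ does not depend on time, it can supply infinitely many parameters if the bubble moves. We let the center of the bubble travel along a segment while $s$ increases, so that it meets a different part of $K$ at each height. The proof has two steps. First, we construct $K$, as a sum of contributions supported in thinner and thinner tubes around the segment, for which the moving bubble is stationary up to a prescribed small drift. Second, we show that a true solution follows this curve through all the folds, after one number has been tuned at each fold.

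The linear theory in Section 2 uses the familiar decomposition into spherical harmonics in weighted spaces (see, e.g., \cite{R,DDM}). The first step uses the smoothing iteration of Nash \cite{N}. Slow drift produced by non-analytic coefficients was used by Pol\'a\v{c}ik and Rybakowski \cite{PR} to obtain bounded nonconvergent solutions.

Section 2 constructs a family of approximate steady states. Section 3 constructs the weight. Section 4 treats the passage through the folds and proves the theorems.

\section{Preliminaries}
\subsection{Rescaling and the bubble}\label{sec-resc}
Let $N\ge3$ and $\omega=\sqrt7/2$. Let $R$ be a large number with $\omega\log R\in\frac\pi2+2\pi\mathbb Z$, and let $B=B_R\subset\R^3$. We write $x=(x_1,x')$. \emph{All functions on $\R^3$ are assumed invariant under rotations about the $x_1$-axis.} We put
\[
\cD=\Delta+\frac{N-3}{R^2+x_1}\pl_1,\qquad d\mu=(1+x_1/R^2)^{N-3}dx.
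\]
The operator $\cD$ is symmetric in $L^2(B,d\mu)$, whose inner product and norm are denoted by $\ip\cdot\cdot$ and $\|\cdot\|$. We look for $\psi\in C^\infty_c(B_2)$ and a solution of
\begin{equation}\label{V}
\pl_tv=\cD v+e^{\psi+v}\ \text{ in }B,\qquad v=\log(2/R^2)\ \text{ on }\pl B.
\end{equation}
If $N=3$, then
\begin{equation}\label{back}
u(x,t)=v(Rx,R^2t)+\psi(Rx)-\log(2/R^2),\qquad K(x)=e^{\psi(Rx)}
\end{equation}
gives a solution of \eqref{P} in $B_1$ with $\lambda=2$ and $f=\Delta\log K$. If $N\ge4$, the same formula with $x=(|X|-R,x')$ gives a solution in
\[
\Omega=\{(X,x')\in\R^{N-2}\times\R^2:(|X|-R)^2+|x'|^2<1\}.
\]

In Sections 2 and 3, constants are independent of $R$ and of the parameters $s,\theta,a,\ell$ introduced below, unless stated otherwise. We fix an even function $\zeta\in C_c^\infty(-1,1)$ with $\zeta=1$ on $[-\frac12,\frac12]$.

Let $U(r)$ be the radial solution of $\Delta U+e^U=0$ in $\R^3$ with $U(0)=0$, and let $\varpi=U-\log(2/r^2)$.
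\begin{lem}\label{bubble}
We have $r^2e^U\le4$ and $-U'\simeq r/(1+r^2)$. There exist $A_0>0$ and $\vartheta\in\R$ such that, as $r\to\infty$,
\[
(r\pl_r)^j\varpi=O(r^{-1/2})\quad(j\ge0),\qquad r\varpi'=A_0r^{-1/2}\cos(\omega\log r-\vartheta)+O(r^{-1}).
\]
\end{lem}
\begin{proof}
Let a dot denote $r\pl_r$. Then $\ddot\varpi+\dot\varpi+2(e^\varpi-1)=0$. The proper function $\frac12\dot\varpi^2+2(e^\varpi-1-\varpi)$ decreases, so $(\varpi,\dot\varpi)\to0$. The origin is a focus with exponents $-\frac12\pm i\omega$ and $\varpi\not\equiv0$, which gives the asymptotics.

The functions $P=r^2e^U$ and $Q=-rU'$ satisfy $\dot P=P(2-Q)$ and $\dot Q=P-Q$. Hence $rQ$ increases from $0$ and $r(P+\frac12Q^2-3Q)$ decreases from $0$. So $Q>0$, and $P<4$ at every critical point of $P$. Finally, $Q\sim r^2/3$ at $0$ and $P,Q\to2$ at infinity.
\end{proof}

For $s\ge\log R$ we set $\ep=e^{-s}$, $\rho=\max\{|y|,\ep\}$ and
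\[
U_s(y)=2s+U(e^s|y|)=\log(2/|y|^2)+\varpi(e^s|y|).
\]
By Lemma \ref{bubble}, for $k\ge1$ and $j\le2$,
\begin{equation}\label{Us}
\rho^2e^{U_s}+\rho|\nabla U_s|+\rho^2|\nabla^2U_s|\le C,\qquad \rho^j|\nabla^j\pl_s^kU_s|\le C_k(\ep/\rho)^{1/2}.
\end{equation}

\subsection{A linear problem}
Let $p=7/2$. For $\ep\le r\le R/2$ define
\[
[h]_r=\Bigl(r^{-3}\int_{B\cap\{r\le\rho\le4r\}}|h|^p\,dy\Bigr)^{1/p},
\]
\[
\|h\|_{Y_\alpha}=\sup_r\frac{r^2[h]_r}{\min\{r^\alpha,r^{-3/4}\}},\qquad
\|\varphi\|_{X_\alpha}=\sup_r\frac{[\varphi]_r+r[\nabla\varphi]_r+r^2[\nabla^2\varphi]_r}{\min\{r^\alpha,r^{-1/2}\}}.
\]
Since $p>3$, we have $|\varphi|+\rho|\nabla\varphi|\le C\|\varphi\|_{X_\alpha}\min\{\rho^\alpha,\rho^{-1/2}\}$. Sums over radii below run over the dyadic values $2^j\ep\le R/2$.

Fix $0\le\chi\in C_c^\infty(1,2)$ with $\chi\not\equiv0$, and put
\[
E_0=\chi(|y|),\qquad E_1=\chi(|y|)\frac{y_1}{|y|},\qquad k_0=\frac1\omega\int_1^2\chi(r)\cos(\omega\log r)r^{3/2}dr.
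\]
Note that $k_0>0$, because $\omega\log2<\pi/2$. We write $c\cdot E=c_0E_0+c_1E_1$ and $\cL=\Delta+e^{U_s}$.

\begin{lem}\label{linear}
For $h\in L^p(B)$ and $\beta\in\R$ there is a unique $(\varphi,c)\in W^{2,p}(B)\times\R^2$ with
\begin{equation}\label{lin}
\cL\varphi=h+c\cdot E,\qquad\varphi|_{\pl B}=\beta R^{-1/2},\qquad\varphi(0)=\pl_1\varphi(0)=0.
\end{equation}
\begin{enumerate}[(i)]
\item $\|\varphi\|_{X_\alpha}+|c|\le C(\|h\|_{Y_\alpha}+|\beta|)$ for $\alpha=\frac14,\frac34$.
\item If $h$ is even in $y_1$, then $\|\varphi\|_{X_{-1/2}}+|c|\le C(\sum_rr^{5/2}[h]_r+|\beta|)$.
\item If $h=0$ in $B_\ep$, then
\[
(k_0+O(\ep^{1/2}))\,c_0=\beta-\frac1{4\pi\omega}\int_B\bigl(\cos(\omega\log|y|)+O((\ep/|y|)^{1/2})\bigr)\frac{h\,dy}{|y|^{1/2}}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $\varphi=\varphi_0(r)+\varphi_1(r)y_1/r+\varphi_\perp$, where $\varphi_\perp$ contains the spherical harmonics of degree at least $2$. Decompose $h$ in the same way.

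\emph{Degree $0$.} The condition $\varphi(0)=0$ gives
\[
\varphi_0(r)=\int_0^rG_0(r,l)(h_0+c_0\chi)\,l^2dl,
\]
where $G_0$ is the Cauchy kernel of the radial equation. For $s=0$, the homogeneous equation has a basis of solutions bounded by $C\rho^{-1/2}$ and $C\rho^{1/2}/r$. By scaling,
\[
|G_0(r,l)|\le Cl^{-1}(\rho(l)/\rho(r))^{1/2}.
\]
Since $r^2e^{U_s}=2+O((\ep/r)^{1/2})$, we also have, for $l\ge\ep$,
\[
R^{1/2}G_0(R,l)=\omega^{-1}l^{-1/2}\bigl(\sin(\omega\log(R/l))+O((\ep/l)^{1/2})\bigr).
\]
Here $\sin(\omega\log(R/l))=\cos(\omega\log l)$ by the choice of $R$. Thus the boundary condition determines $c_0$, and (iii) follows. Moreover,
\[
|c_0|\le C\Bigl(|\beta|+\sum_ll^{5/2}[h]_l\Bigr),\qquad
|\varphi_0|\le C\rho^{-1/2}\Bigl(\sum_{l\le\rho}l^{5/2}[h]_l+|c_0|\mathbf 1_{\{r>1\}}\Bigr).
\]

\emph{Degree $1$.} The function $U_s'$ solves the homogeneous equation. The condition $\pl_1\varphi(0)=0$ gives $\varphi_1(r)=\int_0^rG_1(r,l)(h_1+c_1\chi)\,l^2dl$, where
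\[
0\le G_1(r,l)=U_s'(r)U_s'(l)\int_l^r\frac{dt}{t^2U_s'(t)^2}\le C\frac{\rho(l)}{l^2}.
\]
We have $G_1(R,l)\simeq1$ for $1\le l\le2$, so the condition $\varphi_1(R)=0$ determines $c_1$. Suppose that $\|h\|_{Y_\alpha}\le1$. Since $p>3$, H\"older's inequality gives $|c_1|\le C$ and $|\varphi_1|\le C\min\{\rho^\alpha,1\}$.

For $r\ge2$, the function $J=r^2(U_s')^2(\varphi_1/U_s')'$ satisfies $J'=r^2U_s'h_1$. Hence $J(r)=J(R)+O(r^{-3/4})$. Now $r^2(U_s')^2\simeq1$, and $\varphi_1/U_s'$ is bounded at $r=2$ and vanishes at $r=R$. Integration over $(2,R)$ gives $J(R)=O(R^{-3/4})$, and therefore $|\varphi_1|\le Cr^{-3/4}$. If $h$ is even in $y_1$, then $\varphi_1=0$ and $c_1=0$.

\emph{Degree at least $2$.} On these harmonics $-\Delta_{S^2}\ge6$, while $r^2e^{U_s}\le4$. So $-\cL$ is coercive, and $\varphi_\perp$ exists and is unique. It belongs to $W^{2,p}\subset C^1$ and vanishes at $0$ together with its gradient. The function $n(r)=\|\varphi_\perp(r\,\cdot)\|_{L^2(S^2)}$ vanishes at $0$ and at $R$, and it satisfies
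\[
(r\pl_r)^2n+r\pl_rn-2n\ge-r^2\|h(r\,\cdot)\|_{L^2(S^2)}.
\]
The exponents of the operator on the left are $1$ and $-2$. The maximum principle gives
\[
n\le C\sum_l\min\{\rho/l,(l/\rho)^2\}\,l^2[h]_l .
\]

Summing these bounds, and applying the scaled $W^{2,p}$ estimates on the sets $\{r\le\rho\le4r\}$, we obtain (i) and (ii).
\end{proof}

\subsection{A family of approximate steady states}
For $|\theta|\le1$, the map $T_\theta(y)=y+\theta\zeta(|y|/R)e_1$ is a diffeomorphism of $\overline B$. It is a translation on $B_{R/2}$ and the identity near $\pl B$. In the variable $y$, the operator $\cD$ becomes $\Delta+\cP_\theta$, where
\begin{equation}\label{Ptheta}
\rho^2|\cP_\theta\varphi|\le C\rho R^{-2}(\rho|\nabla\varphi|+\rho^2|\nabla^2\varphi|),\qquad
\rho R^{-2}\le R^{-1/4}\min\{\rho^{3/4},\rho^{-3/4}\}.
\end{equation}
All $\theta$-derivatives of $\cP_\theta$ satisfy the same estimate.

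Let $\Psi$ be the Banach space of continuous functions $g$ which vanish outside $B_4$ and have finite norm $|g|_*=\sup|g(y)|/|y'|$. For $g\in\Psi$ we look for $W=U_s+\varphi$ and $c\in\R^2$ such that
\begin{equation}\label{W}
(\Delta+\cP_\theta)W+e^{g+W}=c\cdot E,\quad W|_{\pl B}=\log(2/R^2),\quad\varphi(0)=\pl_1\varphi(0)=0.
\end{equation}
The linearized operator is $\cL+\cQ$, where $\cQ=\cP_\theta+e^{U_s}(e^{g+\varphi}-1)$.

\begin{prop}\label{family}
If $\eta=R^{-1/4}+|g|_*$ is sufficiently small, then \eqref{W} has a solution which depends smoothly on $(\theta,s,g)$ and has the following properties.
\begin{enumerate}[(i)]
\item $\|\varphi\|_{X_{3/4}}+\|\pl_\theta\varphi\|_{X_{3/4}}+|c|\le C\eta$. Each derivative of $(\varphi,c)$ with respect to $(\theta,s,g)$ is uniformly bounded in $X_{3/4}\times\R^2$.
\item $\|\cQ\|_{X_{-1/2}\to Y_{1/4}}\le C\eta$. Unique solvability and Lemma \ref{linear}(i) hold with $\cL+\cQ$ in place of $\cL$.
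\item The pair $e^{s/2}(\pl_sW,\pl_sc)$ and each of its derivatives are uniformly bounded in $X_{-1/2}\times\R^2$. Moreover,
\begin{equation}\label{dsc}
e^{s/2}\pl_sc_0=A_0k_0^{-1}\sin(\omega s-\vartheta)+O(\eta),
\end{equation}
and for $1\le r=|y|\le2$,
\begin{equation}\label{dsW}
e^{s/2}\pl_sW=A_0r^{-1/2}\cos(\omega\log r+\omega s-\vartheta)+O(\eta+|\sin(\omega s-\vartheta)|).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Problem \eqref{W} is \eqref{lin} with
\[
h=-\cP_\theta(U_s+\varphi)-e^{U_s}(e^{g+\varphi}-1-\varphi),\qquad\beta=-R^{1/2}\varpi(e^sR)=O(\ep^{1/2}).
\]
By \eqref{Us} and \eqref{Ptheta}, $\|h\|_{Y_{3/4}}\le C(\eta+\|\varphi\|_{X_{3/4}}^2)$ for small $\varphi$. The Lipschitz constant of $\varphi\mapsto h$ is at most $C(\eta+\|\varphi\|_{X_{3/4}})$. Since $\ep^{1/2}\le\eta$, the contraction principle gives a solution of size $O(\eta)$.

For this solution,
\begin{equation}\label{Q}
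\rho^2|\cQ\phi|\le C\eta\min\{\rho^{3/4},\rho^{-1/2}\}(|\phi|+\rho|\nabla\phi|+\rho^2|\nabla^2\phi|).
\end{equation}
So $\cQ$ has norm $O(\eta)$ from $X_{-1/2}$ to $Y_{1/4}$, and from $X_\alpha$ to $Y_\alpha$ for $\alpha=\frac14,\frac34$. A Neumann series proves (ii), and the implicit function theorem gives smoothness.

The first derivatives $\pl_\theta\varphi$, $D_g\varphi[\gamma]$ and $\pl_s\varphi$ solve \eqref{lin} for $\cL+\cQ$. The data $(h,\beta)$ are, respectively,
\begin{equation}\label{data}
(-(\pl_\theta\cP_\theta)W,\,0),\qquad(-e^{g+W}\gamma,\,0),\qquad(-\cQ\pl_sU_s,\,-R^{1/2}\pl_sU_s(R)).
\end{equation}
These are bounded in $Y_{3/4}\times\R$, and the first is $O(\eta)$. We differentiate these equations repeatedly. By \eqref{Us}, the derivatives of $\cL$ are multiplications by $O(\ep^{1/2}\rho^{-5/2})$, and so they are bounded from $X_\alpha$ to $Y_\alpha$. By induction, the derivatives of $\cQ$ satisfy \eqref{Q} without the factor $\eta$. This proves (i).

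By \eqref{Us}, $e^{s/2}\pl_sU_s$ and its derivatives are bounded in $X_{-1/2}$. Hence the third pair in \eqref{data}, multiplied by $e^{s/2}$, is bounded with all its derivatives in $Y_{1/4}\times\R$. The same induction with $\alpha=\frac14$ gives the bounds in (iii). Finally, for this pair,
\[
\|h\|_{Y_{1/4}}\le C\eta\ep^{1/2},\qquad\beta=A_0\ep^{1/2}\sin(\omega s-\vartheta)+O(\ep).
\]
Lemma \ref{linear}(iii), applied with data $(0,\beta)$, and assertion (ii) give \eqref{dsc}. Assertion (ii) also gives $\|\pl_s\varphi\|_{X_{1/4}}\le C\ep^{1/2}(\eta+|\sin(\omega s-\vartheta)|)$, and \eqref{dsW} follows from Lemma \ref{bubble}.
\end{proof}

\section{Construction of the inhomogeneous term}
\subsection{The reduced equations}
Let $\psi\in C_c^\infty(B_2)$ vanish on the $x_1$-axis. From now on we put
\[
\eta=R^{-1/4}+\sum_{j=0}^2|\pl_1^j\psi|_*,
\]
and we assume that $\eta$ is small. Take $g=\psi\circ T_\theta=\psi(\cdot+\theta e_1)$ and $w=W\circ T_\theta^{-1}$. In the variable $x$, we regard $E_0,E_1$ as centered at $\theta e_1$. Then
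\begin{equation}\label{w}
\cD w+e^{\psi+w}=c\cdot E\ \text{ in }B,\qquad w=\log(2/R^2)\ \text{ on }\pl B.
\end{equation}
We move the center and raise the height simultaneously, along the path
\begin{equation}\label{path}
s=\log R+1/\theta,\qquad0<\theta\le1.
\end{equation}
The symbol $d/d\theta$ denotes the derivative along this path, with $\psi$ fixed. Define
\[
V=\int_B\Bigl(\frac12|\nabla w|^2-e^{\psi+w}\Bigr)d\mu-V_*,\qquad F(\theta;\psi)=(c_0,V),
\]
where the constant $V_*$ is chosen so that $V=0$ for $\theta=1$ and $\psi=0$. By \eqref{w}, a variation of $\theta$ or $s$ satisfies $\pl V=-\ip{c\cdot E}{\pl w}$. In particular,
\begin{equation}\label{dV}
\frac{dV}{d\theta}=-\Bigl\langle c\cdot E,\frac{dw}{d\theta}\Bigr\rangle,\qquad
D_\psi V[\gamma]=-\int_Be^{\psi+w}\gamma\,d\mu-\ip{c\cdot E}{D_\psi w[\gamma]}.
\end{equation}
For $\gamma\in\Psi$ we set
\[
\cA(\theta)\gamma=\Bigl(D_gc_0[\gamma],\ -\int e^{g+W}\gamma\,d\mu(y+\theta e_1)\Bigr).
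\]

By Proposition \ref{family}(iii), every derivative of $c$, $V$ or $\cA$ which contains $\pl_s$ is $O(e^{-s/2})$. The same holds for $W$ and $\nabla W$ on $1\le|y|\le2$. These quantities therefore have limits as $s\to\infty$. For $-1\le\theta\le0$ we put $s=\infty$ and $\ep=0$, and we define them by these limits. Since $\theta^{-j}e^{-1/(2\theta)}\to0$ as $\theta\downarrow0$ for every $j$, the extended functions are smooth on $[-1,1]$.

\begin{lem}\label{reduced}
The following hold for $|\theta|\le1$.
\begin{enumerate}[(i)]
\item $\ip{E_1}{dw/d\theta}\simeq1$ and $\ip{E_0}{dw/d\theta}=O(\eta)$. Consequently
\[
|c|\le C(|c_0|+|dV/d\theta|),\qquad|F(\theta;0)|\le CR^{-1/4}.
\]
\item For small $|\gamma|_*$,
\[
F(\theta;\psi+\gamma)=F(\theta;\psi)+\cA(\theta)[\gamma(\cdot+\theta e_1)]+O(|c||\gamma|_*+|\gamma|_*^2).
\]
\item If $\ell\le1$ and $|\pl_1^j\psi|_*\le C_j\ell^{-j}$ for all $j$, then
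\[
|(d/d\theta)^jF|\le C_j'\ell^{-j},\qquad|(d/d\theta)^j\cA\gamma|\le C_j'\ell^{-j}|\gamma|_*,
\]
where the $C_j'$ depend only on the $C_j$.
\end{enumerate}
\end{lem}
\begin{proof}
On the support of $E$,
\[
\frac{dw}{d\theta}=-\pl_1W+\pl_\theta\varphi+D_g\varphi[\pl_1g]-\theta^{-2}\pl_sW=\frac{2y_1}{|y|^2}+O(\eta).
\]
Together with \eqref{dV} and $|c|\le C\eta$, this proves (i). By Proposition \ref{family}, the quantities $c_0$, $\cA$ and the right-hand sides of \eqref{dV} are smooth functions of $(\theta,s,g)$ with bounded derivatives; the formula for $dV/d\theta$ also contains $\pl_1g$ linearly, and a term with the factor $\theta^{-2}e^{-s/2}$. Taylor's formula gives (ii). Since $(d/d\theta)^jg=\pl_1^jg$, the chain rule gives (iii).
\end{proof}
The point of (iii) is that only derivatives of $\psi$ \emph{along} the axis appear.

\subsection{Perturbations supported in a thin tube}
Let $a>0$ be small and let $S_a=\operatorname{diag}(a^{1/2},a)$. Given $\chi_0,\chi_1\in C_c^\infty(1,2)$ and $q=(q_0,q_1):\R\to\R^2$, put
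\[
\cT_aq(x)=q_0(x_1)\chi_0(|x'|/a)+q_1(x_1)\chi_1(|x'|/a).
\]
Let $\mathsf A(\theta)$ be the $2\times2$ matrix with columns $S_a^{-1}\cA(\theta)[\zeta(y_1)\chi_l(|y'|/a)]$, $l=0,1$.

\begin{lem}\label{tube}
One can choose $\chi_0,\chi_1$, depending only on $a$ and bounded in every $C^j$, so that the following holds when $a$ and $\eta$ are small. If $\ep\le a^2$, then $|\mathsf A(\theta)-I|\le\frac12$, and
\begin{equation}\label{comm}
\bigl|S_a^{-1}\cA(\theta)[(\cT_aq)(\cdot+\theta e_1)]-\mathsf A(\theta)q(\theta)\bigr|\le Ca^{1/14}\|q'\|_{L^\infty}
\end{equation}
for every smooth $q$ supported in $[-1,1]$.
\end{lem}
\begin{proof}
We may assume $s<\infty$, since the estimates pass to the limit. Let $\gamma=\zeta(y_1)\chi_l(|y'|/a)$ and $h=-e^{U_s}\gamma$. The tube fills a fraction $O(a^2/r^2)$ of the shell of radius $r$. Hence
\begin{equation}\label{frac}
r^2[h]_r\le C(a/r)^{4/7}\ \text{ for }a/4\le r\le4,\qquad[h]_r=0\ \text{ otherwise}.
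\end{equation}
Let $(\varphi^0,c^0)$ solve \eqref{lin} with data $(h,0)$. Since $h$ is even in $y_1$ and $\frac47>\frac12$, Lemma \ref{linear}(ii) gives $\|\varphi^0\|_{X_{-1/2}}\le Ca^{1/2}$. By \eqref{data}, the difference $D_g\varphi[\gamma]-\varphi^0$ solves \eqref{lin} for $\cL+\cQ$ with right-hand side
\[
-\cQ\varphi^0+(e^{g+\varphi}-1)h .
\]
By \eqref{frac} and Proposition \ref{family}, this has $Y_{1/4}$-norm $O(\eta a^{1/2})$. Thus $D_gc_0[\gamma]=c_0^0+O(\eta a^{1/2})$.

On the tube, $e^{U_s}=2|y|^{-2}(1+O(a^{1/2}))$. We use Lemma \ref{linear}(iii) and integrate first in $y_1$. Replacing $\zeta$ by $1$ changes the integrals by $O(a^2)$. We obtain
\begin{align*}
a^{-1/2}D_gc_0[\gamma]&=\frac1{\omega k_0}\int_1^2\operatorname{Re}\bigl(\mathsf b\,a^{i\omega}r^{-1/2+i\omega}\bigr)\chi_l(r)\,dr+O(\eta+a^{1/2}),\\
-a^{-1}\int e^{g+W}\gamma\,d\mu&=-4\pi^2\int_1^2\chi_l(r)\,dr+O(\eta+a^{1/2}),
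\end{align*}
where
\[
\mathsf b=\int_\R(1+t^2)^{-5/4+i\omega/2}dt=\sqrt\pi\,\frac{\Gamma(\frac34-\frac{i\omega}2)}{\Gamma(\frac54-\frac{i\omega}2)}\ne0.
\]
The constant function and the real and imaginary parts of $r^{-1/2+i\omega}$ are linearly independent on $(1,2)$. So $\chi_0,\chi_1$ can be chosen in a fixed bounded subset of a three-dimensional subspace of $C_c^\infty(1,2)$ so that the main terms form the identity matrix.

The left-hand side of \eqref{comm} is $|S_a^{-1}\cA\gamma|$ for
\[
\gamma=\sum_l\bigl(q_l(\theta+y_1)-q_l(\theta)\zeta(y_1)\bigr)\chi_l(|y'|/a).
\]
This function is supported in the tube and satisfies $|\gamma|\le C\|q'\|_{L^\infty}|y|$. As in \eqref{frac},
\[
\|e^{g+W}\gamma\|_{Y_{1/4}}\le Ca^{4/7}\|q'\|_{L^\infty},\qquad\int e^{g+W}|\gamma|\,dy\le Ca^2|\log a|\,\|q'\|_{L^\infty}.
\]
Proposition \ref{family}(ii) now gives \eqref{comm}.
\end{proof}

\subsection{The iteration}
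We can now prescribe $F$ along the path, up to an error smaller than every power of $\ep$.

\begin{prop}\label{nash}
Fix constants $B_j$, $j\ge0$, and let $R$ be sufficiently large. For every smooth $\Theta:[-1,1]\to\R^2$ with $|\Theta^{(j)}|\le B_j\ep^2$ for all $j$, there is $\psi\in C_c^\infty(B_2)$, vanishing on the axis, such that $\eta\le R^{-1/10}$ and
\begin{equation}\label{flat}
(d/d\theta)^j\bigl(F(\theta;\psi)-\Theta(\theta)\bigr)=O(\ep^k)\quad\text{as }\theta\downarrow0,\quad\text{for all }j,k.
\end{equation}
The constants in \eqref{flat} and the $C^j$ norms of $\psi$ may depend on $R$, but they are uniform in $\Theta$. The map $\Theta\mapsto\psi$ is continuous in the $C^\infty$ topology.
\end{prop}
\begin{proof}
\emph{Step 1: parameters.} Let $C^*(m)\ge m$ be constants, depending only on $m$ and the $B_j$, which will be specified in Step 2. Put $m_0=1000$ and $\Lambda_0=\frac1{3000}\log R$, with $R$ so large that $C^*(m_0)\le\Lambda_0$. Define
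\[
\Lambda_{n+1}=\Bigl(1+\frac1{m_n}\Bigr)\Lambda_n,\qquad
m_{n+1}=\begin{cases}m_n+1&\text{if }C^*(m_n+1)\le\Lambda_{n+1},\\ m_n&\text{otherwise.}\end{cases}
\]
Then $m_n\le C^*(m_n)\le\Lambda_n$, and both $\Lambda_n$ and $m_n$ tend to infinity. Set
\[
\ell_n=e^{-\Lambda_n},\qquad a_n=\ell_n^{28},\qquad\delta_0=\ell_0^{500},\qquad\delta_{n+1}=\delta_n\ell_n^{1/2},
\]
and $\ell_{-1}=\ell_0^{1/2}$. Write $\delta_n=\ell_n^{\beta_n}$. Then
\[
2\beta_n\Lambda_n=m_0\Lambda_0+\sum_{i<n}m_i(\Lambda_{i+1}-\Lambda_i).
\]
Therefore $500\le\beta_n\le m_n/2$ and $\beta_n\to\infty$. We also have $\ell_n/\ell_{n-1}\le\ell_n^{1/(2m_n)}$.

Let $\theta_n=1/(56\Lambda_n)$ and $I_n=[-\theta_n,\theta_n]$. Then $\ep\le a_n^2$ on $I_n$, and
\[
\theta_n-\theta_{n+1}=\frac{\theta_n}{m_n+1}\ge\ell_{n-1}.
\]

\emph{Step 2: induction.} We construct $\psi_0=0$ and $\psi_{n+1}=\psi_n+\cT_{a_n}q_n$ so that the errors $e_n=F(\cdot;\psi_n)-\Theta$ satisfy
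\begin{equation}\label{ind}
|S_{a_n}^{-1}e_n|\le\delta_n\ \text{ on }I_n,\qquad\operatorname{supp}q_n\subset I_n,\qquad|q_n^{(j)}|\le C_j\delta_n\ell_n^{-j}.
\end{equation}
Here the $C_j$ are absolute constants. The first inequality holds for $n=0$, since $|e_0|\le CR^{-1/4}\le\ell_0^{528}$.

Suppose that $\psi_n$ has been constructed. Since $|\pl_1^j\cT_{a_i}q_i|_*\le C_j\delta_ia_i^{-1}\ell_i^{-j}$, we have $\eta\le R^{-1/10}$ and $|\pl_1^j\psi_n|_*\le C_j\ell_{n-1}^{-j}$. We drop the index $n$ from $\ell$, $a$ and $\delta$.

Choose cut-off functions $\zeta_n,\tilde\zeta_n$ with values in $[0,1]$, supported in $I_n$, such that $\tilde\zeta_n=1$ on $I_{n+1}$ and $\zeta_n=1$ on $\operatorname{supp}\tilde\zeta_n$. We may take their $j$-th derivatives to be $O(\ell_{n-1}^{-j})$. Let $\mathcal S$ be convolution with $\ell^{-1}k(\cdot/\ell)$, where $k$ is a fixed real Schwartz function whose Fourier transform equals $1$ near $0$. With $\mathsf A$ computed for $\psi_n$ and $a_n$, put
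\[
\bar e=\mathcal S(\zeta_nS_a^{-1}e_n),\qquad\bar{\mathsf A}=\mathcal S(\zeta_n\mathsf A).
\]
By Lemma \ref{reduced}(iii), the $J$-th derivatives of $\zeta_nS_a^{-1}e_n$ and $\zeta_n\mathsf A$ are $O(a^{-2}\ell_{n-1}^{-J})$. Taking $J=2m_n^2$, we obtain
\begin{equation}\label{smooth}
|\bar e-\zeta_nS_a^{-1}e_n|+|\bar{\mathsf A}-\zeta_n\mathsf A|\le C^*(m_n)a^{-2}(\ell/\ell_{n-1})^{2m_n^2}\le\ell^{m_n-57}\le\delta\ell.
\end{equation}
The first inequality defines $C^*$, and the second uses $C^*(m_n)\le\Lambda_n\le\ell^{-1}$.

By Lemma \ref{tube}, $|\bar{\mathsf A}-I|\le\frac34$ on $\operatorname{supp}\tilde\zeta_n$. We define
\[
q_n=-\tilde\zeta_n\bar{\mathsf A}^{-1}\bar e.
\]
The bounds $|\zeta_n\mathsf A|\le\frac32$ and $|\zeta_nS_a^{-1}e_n|\le\delta$ give $|\bar{\mathsf A}^{(j)}|\le C_j\ell^{-j}$ and $|\bar e^{(j)}|\le C_j\delta\ell^{-j}$ with absolute constants. So $q_n$ satisfies \eqref{ind}.

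It remains to estimate $e_{n+1}$. On $I_n$ we have $|e_n|\le\delta$ and $|e_n''|\le C\ell^{-2}$, and hence $|e_n'|\le C\delta^{1/2}\ell^{-1}\le a^3$. Also $|\Theta|+|\Theta'|\le Ca^4$ there. Lemma \ref{reduced}(i) gives $|c|\le Ca^3$ on $I_n$. Now $|\cT_aq_n|_*\le C\delta/a$. By Lemma \ref{reduced}(ii), \eqref{comm} and \eqref{smooth}, on $I_{n+1}$,
\begin{align*}
|S_a^{-1}e_{n+1}|&\le|S_a^{-1}e_n+\mathsf Aq_n|+Ca^{1/14}\frac\delta\ell+\frac Ca\Bigl(a^3\frac\delta a+\frac{\delta^2}{a^2}\Bigr)\le C\delta\ell.
\end{align*}
Replacing $a_n$ by $a_{n+1}$ costs at most the factor $a_n/a_{n+1}=\ell^{-28/m_n}$. For large $R$ we conclude that $|S_{a_{n+1}}^{-1}e_{n+1}|\le\delta\ell^{1/2}=\delta_{n+1}$ on $I_{n+1}$.

\emph{Step 3: the limit.} We have $\|\cT_{a_n}q_n\|_{C^j}\le C_j\ell_n^{\beta_n-28j}$ and $\beta_n\to\infty$. Hence $\psi_n$ converges in $C^\infty$ to a function $\psi$, uniformly in $\Theta$. Each $\psi_n$ depends continuously on $\Theta$, and so does $\psi$. For $\theta_{n+1}<\theta\le\theta_n$,
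\[
|F(\theta;\psi)-\Theta(\theta)|\le\delta_n+C\sum_{i\ge n}\frac{\delta_i}{a_i}\le C\ell_n^{\beta_n-28}\le C\exp\Bigl(-\frac{\beta_n-28}{57\,\theta}\Bigr).
\]
This proves \eqref{flat} for $j=0$. All derivatives of $F(\cdot;\psi)-\Theta$ are bounded, so the general case follows by interpolation.
\end{proof}

\section{Grow-up}
We now use $s$ as the parameter of the path \eqref{path}, and a prime denotes $d/ds$. Let $M\ge10$ and put
\[
\sigma(s)=\theta^4e^{-Ms},\qquad\bar s_k=\frac{k\pi+\vartheta}\omega,\qquad\sigma_k=\sigma(\bar s_k),\qquad\zeta_k(s)=\zeta(s-\bar s_k).
\]
We only consider $k$ with $\bar s_k\ge\log R+3$. The supports of the $\zeta_k$ are disjoint. For a sequence $b=(b_k)$ with $|b_k|\le\sigma_k^{0.98}$, we apply Proposition \ref{nash} to
\[
\Theta=\Bigl(\sum_kb_k\zeta_k(s),\ \int_s^\infty\sigma\Bigr)\quad(\theta>0),\qquad\Theta=0\quad(\theta\le0).
\]
The constants $B_j$ depend only on $M$. We fix a large $R$ and obtain $\psi$ and $w(s)$, which depend continuously on $b$.

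In this section, $X\preceq Y$ means that $X\le C'e^{Cs}Y$ for all large $s$. The exponent $C$ is an absolute constant. The factor $C'$ and the lower bound on $s$ may depend on $N$, $M$ and $R$, but not on $b$. We write $O_*(Y)$ for a number or function whose norm is $\preceq Y$. Only finitely many exponents $C$ occur below. We take $M\ge M_0$, where $M_0\ge 10$ exceeds $200$ times each of them. Then $X\preceq Y$ implies $X\le\sigma^{-0.005}Y$ for large $s$.

By Proposition \ref{family} and Lemma \ref{reduced}(i),
\begin{equation}\label{poly}
\|w'\|\simeq|\ip{E_1}{w'}|\simeq\theta^2,\qquad\|e^{\psi+w}\|_{L^\infty}+\|w'\|_{L^\infty}+\|w''\|\preceq1.
\end{equation}
For the upper bound on $\|w'\|$, note that $|\nabla W|\le C/\rho$ and that $|y|^{-1}\in L^2(B)$. Define
\[
\cR=c\cdot E,\qquad z=\frac{w'}{\|w'\|},\qquad\tE=E_0-\frac{\ip{E_0}{w'}}{\ip{E_1}{w'}}E_1.
\]
Then $\tE\perp z$ and $\tE=E_0+O(\eta)E_1$. For every $d\in\R^2$,
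\begin{equation}\label{split}
d\cdot E=d_0\tE+\frac{\ip{d\cdot E}{w'}}{\ip{E_1}{w'}}E_1.
\end{equation}
Since $V'=-\ip\cR{w'}$, it follows from \eqref{flat} that
\begin{equation}\label{res}
\cR=\sum_kb_k\zeta_k\tE+\frac{\sigma E_1}{\ip{E_1}{w'}}+\cR_\flat,\qquad\|\cR_\flat\|+\|\cR_\flat'\|\preceq\sigma^2.
\end{equation}

\subsection{Spectrum along the path}
With the Dirichlet condition, define the self-adjoint operators
\[
L=-\cD-e^{\psi+w},\qquad A=L+\ip\cdot zz.
\]
They are bounded below and have compact resolvent. By \eqref{poly}, $A'$ is bounded and $\|A'\|\preceq1$. Differentiating \eqref{w} gives $Lw'=-\cR'$. Therefore
\begin{equation}\label{Lz}
\|\cR'\|+\|Lz\|=O_*(\sigma^{0.98}).
\end{equation}

\begin{lem}\label{spec}
There are points $s_k$ with $|s_k-\bar s_k|\le\frac14$ such that the following hold for large $s$ and $k$. Put $J_k=\{|s-s_k|\le2\sigma_k^{1/4}\}$.
\begin{enumerate}[(i)]
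\item If $|s-s_k|\ge\sigma_k^{1/4}$ for all $k$, then $\operatorname{dist}(0,\operatorname{spec}A)\succeq\sigma^{1/4}$.
\item For $s\in J_k$, the operator $A$ has a simple eigenvalue
\[
\nu(s)=-\nu_0(s)(s-s_k)+O_*(\sigma^{0.98}),\qquad1\preceq\nu_0\preceq1.
\]
The rest of the spectrum is at distance $\succeq1$ from $0$. A unit eigenfunction $e(s)$ can be chosen with $\|e'\|\preceq1$, and $|\ip e\tE|\succeq1$.
\item The number of negative eigenvalues of $A$ increases by one across $J_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\phi$ be in the domain of $L$. By Proposition \ref{family}(ii), there are $\tilde\phi$ in this domain and $d\in\R^2$ such that
\[
L\tilde\phi=\phi+d\cdot E,\qquad\|\tilde\phi\|+|d|\preceq\|\phi\|_{L^p}\preceq\|\phi\|+\|L\phi\|.
\]
Pairing the equation with $\phi$, we obtain
\[
\|\phi\|\preceq\|L\phi\|+|\ip\phi{E_0}|+|\ip\phi{E_1}|.
\]
We apply this to $\phi-\alpha w'$, where $\alpha=\ip\phi{E_1}/\ip{w'}{E_1}$. This function is orthogonal to $E_1$, and its product with $E_0$ is $\ip\phi\tE$. By \eqref{Lz}, we get
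\[
\|\phi-\ip\phi zz\|\preceq\|L\phi\|+|\ip\phi\tE|+\sigma^{0.98}\|\phi\|.
\]
Also $\ip\phi z=\ip{A\phi}z+O_*(\sigma^{0.98}\|\phi\|)$. Absorbing the small terms gives
\begin{equation}\label{key}
\|\phi\|\preceq\|A\phi\|+|\ip\phi\tE|.
\end{equation}
In particular, $A$ has at most one eigenvalue, counted with multiplicity, within a distance $\succeq1$ of $0$.

Next let $m(s)=\pl_sc_0$ and $Z=(\pl_sW)\circ T_\theta^{-1}$. Here the partial derivatives are taken with $\theta$ and $g$ fixed, and are evaluated on the path. Then $LZ=-\pl_sc\cdot E$, and so $\ip{\pl_sc\cdot E}{w'}=\ip Z{\cR'}$. By \eqref{split} and \eqref{Lz}, the function $\hat Z=Z-\ip Zzz$ satisfies
\begin{equation}\label{AZ}
A\hat Z=-m\tE+O_*(\sigma^{0.98}).
\end{equation}

By Proposition \ref{family}(iii), the second derivative of $e^{s/2}m$ along the path is bounded independently of $R$. By interpolation, \eqref{dsc} holds in $C^1$ with error $O(\eta^{1/2})$. Hence the zeros of $m$ are points $s_k=\bar s_k+O(\eta^{1/2})$, and
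\begin{equation}\label{m}
|m|\simeq\ep^{1/2}\operatorname{dist}(s,\{s_k\}),\qquad(-1)^k\frac{m(s)}{s-s_k}\simeq\ep^{1/2}\ \text{ on }J_k.
\end{equation}
From \eqref{key} and \eqref{AZ} we get $|m|\|\phi\|\preceq\|A\phi\|+\sigma^{0.98}\|\phi\|$. This proves (i).

On $J_k$, \eqref{dsW} and $k_0>0$ give
\begin{equation}\label{ZE}
(-1)^k\ip{\hat Z}\tE=(-1)^k\ip Z\tE\simeq\ep^{1/2}.
\end{equation}
Thus $1\preceq\|\hat Z\|\preceq1$ and $\|A\hat Z\|\preceq\sigma^{1/4}$. So there is an eigenvalue $\nu=O_*(\sigma^{1/4})$. By \eqref{key}, it is simple and the rest of the spectrum is at distance $\succeq1$. Its unit eigenfunction can be chosen with
\[
e=\hat Z/\|\hat Z\|+O_*(\sigma^{1/4}),\qquad\|e'\|\preceq\|A'\|\preceq1.
\]
Pairing \eqref{AZ} with $e$ gives $\nu\ip e{\hat Z}=-m\ip e\tE+O_*(\sigma^{0.98})$. Now (ii) follows from \eqref{m} and \eqref{ZE}. In particular, $\nu$ is positive at the left end of $J_k$ and negative at the right end, which proves (iii).
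\end{proof}

\subsection{Passage through the folds}
Let $s_-<s_+$ be two points of the form $\frac12(\bar s_k+\bar s_{k+1})$, with $s_-$ large. From now on, $k$ runs over the indices with $s_-<\bar s_k<s_+$. Let $\Pi_+(s)$ and $\Pi_-(s)$ be the positive and negative spectral projections of $A(s)$.

\begin{lem}\label{folds}
Let $\tau$ be a continuous function with $\frac12\le\tau\|w'\|^2/\sigma\le2$. Let $h_1\in C^1([s_-,s_+];L^2)$ and $h_2\in C^0([s_-,s_+];L^2)$ satisfy
\[
\|h_1\|+\|h_1'\|\le H\sigma^{0.99},\qquad\|h_2\|\le H\sigma^{1.3}.
\]
If $s_-$ is large, independently of $s_+$, $b$ and $\tau$, then there is a unique $(\phi,(d_k))$ with
\begin{equation}\label{linpar}
\tau\phi'+A\phi=h_1+h_2+\sum_kd_k\zeta_k\tE,\qquad\Pi_+\phi(s_-)=0,\quad\Pi_-\phi(s_+)=0.
\end{equation}
It satisfies
\begin{equation}\label{est}
|d_k|\le H\sigma_k^{0.98},\qquad\|\phi\|\le H\sigma^{0.7},\qquad\|\phi\|_{C^{1/4}(\overline B)}\preceq H\sigma^{0.7}.
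\end{equation}
Moreover, on bounded $s$-intervals $\phi$ is H\"older continuous in $(x,s)$, with a bound independent of $s_+$, $b$ and $\tau$.
\end{lem}
\begin{proof}
We first prove the a priori estimate. For a solution of \eqref{linpar}, put
\[
\mathsf N=\sup\sigma^{-0.7}\|\phi\|+\max_k\sigma_k^{-0.98}|d_k|+H.
\]

\emph{Step 1: the critical mode.} On $J_k$ we have $\zeta_k=1$. By Lemma \ref{spec}(ii), $\alpha=\ip\phi e$ satisfies
\[
\tau\alpha'-\nu_0(s)(s-s_k)\alpha=p_k+r(s),\qquad p_k=\ip{h_1+d_k\tE}e\big|_{s=s_k}.
\]
The term $r$ contains the variation of $\ip{h_1+d_k\tE}e$ over $J_k$, the terms $\ip{h_2}e$ and $\tau\ip\phi{e'}$, and $O_*(\sigma^{0.98})\alpha$. Hence $|r|\preceq\mathsf N\sigma^{1.23}$. Let
\[
G(s)=\exp\Bigl(-\int_{s_k}^s\frac{\nu_0(l)(l-s_k)}{\tau(l)}\,dl\Bigr),\qquad\text{so that}\quad(G\alpha)'=\frac G\tau(p_k+r).
\]
We have $\sigma^{-1}\preceq\nu_0/\tau\preceq\sigma^{-1}$. Therefore $G\le\exp(-\sigma_k^{-0.4})$ at both ends of $J_k$, and $\int_{J_k}G/\tau\ge1$. Integration over $J_k$ gives $|p_k|\preceq\mathsf N\sigma^{1.23}$. Since $|\ip e\tE|\succeq1$, we obtain
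\begin{equation}\label{dk}
|d_k|\preceq\mathsf N\sigma_k^{0.99}.
\end{equation}

Now let $|s-s_k|\le\sigma_k^{1/4}$. We integrate $(G\alpha)'$ from the nearer end of $J_k$ to $s$. For $l$ between this end and $s$,
\[
G(l)/G(s)\le\exp(-\gamma_k(l-s)^2),\qquad\text{where }\gamma_k\succeq\sigma_k^{-1}.
\]
The boundary term is exponentially small, and $\int G(l)G(s)^{-1}\tau^{-1}dl\preceq\sigma^{-1/2}$. Therefore
\begin{equation}\label{alpha}
|\alpha(s)|\preceq\mathsf N\sigma^{0.73}.
\end{equation}

\emph{Step 2: the other modes.} Introduce the time $t$ by $ds/dt=\tau$. Extend $\phi$ to all $t\in\R$ by freezing $s$ at $s_\pm$ and setting the right-hand side equal to zero. By the boundary conditions in \eqref{linpar}, the norm of the extension is bounded by its value at the nearer endpoint.

Fix $s_*=s(t_*)$, and put $A_*=A(s_*)$ and $T=\sigma(s_*)^{-0.3}$. For $|t-t_*|\le T$ we have $\|A-A_*\|\preceq\sigma^{0.7}$, and hence
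\[
\|\pl_t\phi+A_*\phi\|\preceq\mathsf N\sigma^{0.98}.
\]
Let $\Pi$ be the projection onto $e(s_*)^\perp$ if $|s_*-s_k|\le\sigma_k^{1/4}$ for some $k$, and let $\Pi=I$ otherwise. By Lemma \ref{spec}, the spectrum of $A_*$ on the range of $\Pi$ has distance $\gamma\succeq\sigma^{1/4}$ from $0$. We apply Duhamel's formula from $t_*-T$ to the positive part, and from $t_*+T$ to the negative part. With suprema over $|t-t_*|\le T$, this gives
\[
\|\Pi\phi(s_*)\|\le2e^{-\gamma T}\sup\|\phi\|+\frac2\gamma\sup\|\pl_t\phi+A_*\phi\|\preceq\mathsf N\sigma^{0.73}.
\]
Combining this with \eqref{dk} and \eqref{alpha}, we get $\mathsf N-H\le\frac12\mathsf N$ for large $s_-$. This proves the first two estimates in \eqref{est}.

\emph{Step 3: existence and regularity.} Solving the equation forward defines an affine map
\[
(\phi(s_-),(d_k))\mapsto\Pi_-\phi(s_+),\qquad\phi(s_-)\in\operatorname{ran}\Pi_-(s_-).
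\]
By Lemma \ref{spec}(i) and (iii), its domain and target have the same finite dimension. Its linear part is injective by the estimate with $H=0$. So it is bijective.

Finally, $\|\pl_t\phi-\cD\phi\|\preceq H\sigma^{0.7}$. Since $\phi(s_-)\in\operatorname{ran}\Pi_-$, we also have $\|\phi(s_-)\|_{H^2}\preceq H\sigma^{0.7}$. In three dimensions the semigroup of $\cD$ maps $L^2$ to $C^{1/4}$ with norm $O(t^{-7/8})$. Duhamel's formula on unit time intervals gives the last estimate in \eqref{est}, and also the H\"older continuity in time.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{dim}(ii)}
\emph{Step 1: a fixed point.} Fix a large $s_-$, and let $s_+>s_-$. Let $\mathcal K$ be the closed convex set of pairs $(b,\phi)$ such that $\phi\in C^0(\overline B\times[s_-,s_+])$ and
\[
|b_k|\le\sigma_k^{0.98},\qquad\|\phi(s)\|_{L^\infty}\le\sigma^{2/3}.
\]
We put $b_k=0$ when $\bar s_k\notin(s_-,s_+)$. Given $(b,\phi)\in\mathcal K$, form $\psi$, $w$ and $A$ from $b$. Let $\tau_0=\sigma/\|w'\|^2$, and let $\tau$ be the truncation to $[\frac12\tau_0,2\tau_0]$ of
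\begin{equation}\label{tau}
\tau_0+\ip\phi z/\|w'\|.
\end{equation}
Put
\[
h_1=\frac{\sigma E_1}{\ip{E_1}{w'}}-\tau_0w',\qquad h_2=\cR_\flat+e^{\psi+w}(e^\phi-1-\phi).
\]
Then $h_1\perp z$, $\|h_1\|+\|h_1'\|\preceq\sigma$ and $\|h_2\|\preceq\sigma^{4/3}$. So Lemma \ref{folds} applies with $H=1$.

The solution of \eqref{linpar} defines a new pair $((d_k),\tilde\phi)$. By \eqref{est} and the H\"older bound, this pair lies in a compact subset of $\mathcal K$. The coefficients, the data and the projections $\Pi_\pm(s_\mp)$ depend continuously on $(b,\phi)$. By uniqueness and compactness, the map is continuous. Schauder's theorem gives a fixed point. By \eqref{res}, it satisfies
\begin{equation}\label{fix}
\tau\phi'+A\phi=\cR-\tau_0w'+e^{\psi+w}(e^\phi-1-\phi).
\end{equation}

\emph{Step 2: removal of the truncation.} Since $h_1$ and $\tE$ are orthogonal to $z$, the function $\xi=\ip\phi z$ satisfies
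\[
\tau\xi'+\xi=\ip{h_2}z-\ip\phi{Lz}+\tau\ip\phi{z'}=O(\sigma^{1.3}).
\]
At $s_-$ we have $\|\Pi_-z\|\le\|(A-1)z\|=\|Lz\|$, so $|\xi(s_-)|\le\sigma^{1.3}$. Since $\tau|\sigma'|/\sigma$ is small, comparison gives $|\xi|\le C\sigma^{1.3}$ on $[s_-,s_+]$. Hence $\tau$ equals \eqref{tau}, that is, $\tau w'=\tau_0w'+\xi z$.

Define $s(t)$ by $ds/dt=\tau$ and $s(0)=s_-$, and put $v=w(s(t))+\phi(s(t))$. By \eqref{fix} and \eqref{w},
\[
\pl_tv=\tau(w'+\phi')=\cR-L\phi+e^{\psi+w}(e^\phi-1-\phi)=\cD v+e^{\psi+v}.
\]
So $v$ solves \eqref{V} as long as $s(t)\le s_+$. By \eqref{poly}, $\tau\simeq e^{-Ms}$. Therefore
\begin{equation}\label{rate}
e^{Ms(t)}\simeq1+t,\qquad\|v(t)-w(s(t))\|_{L^\infty}\le\sigma(s(t))^{2/3},
\end{equation}
with constants independent of $s_+$.

\emph{Step 3: the global solution.} Let $s_+\to\infty$. Along a subsequence, the functions $\psi$ converge in $C^\infty$, and $s(t)$, $w$ and $\phi$ converge locally uniformly. The limit $v$ solves \eqref{V} for all $t>0$, with the limiting $\psi$. It is smooth for $t>0$ and satisfies \eqref{rate}. The bound $\|\cR\|\preceq\sigma^{0.98}$ also passes to the limit. Since $\|w(s)\|_{L^\infty}=2s+O(1)$,
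\[
\|v(t)\|_{L^\infty}=\frac2M\log t+O(1).
\]

The source $e^{\psi+v}$ is bounded below by a positive constant. Hence $v\ge\log(2/R^2)$ after a finite time, which we take as the new initial time. Define $u$ and $K$ by \eqref{back}, and put $\kappa_0=2/M_0$ and $M=2/\kappa$. Then $u_0\ge\log K$, and $u$ has the required rate. This proves Theorem \ref{dim}(ii).

Let $N=3$. We have $|\log K|\le2R^{-1/10}$, and $K=1$ outside $B_{2/R}$. So the conditions on $K$ in Theorem \ref{main} hold for large $R$. It remains to prove Theorem \ref{main}(ii).

Along the path, $|dW/ds|\le C(\theta^2+e^{-s/2}|y|^{-1/2})$, which is integrable in $s$. Thus $w(s)$ converges locally uniformly in $\overline B\setminus\{0\}$ to a function $w_\infty$. By Proposition \ref{family}(i),
\[
w_\infty=\log(2/|x|^2)+O(|x|^{3/4})\quad\text{as }x\to0.
\]
Since $e^{W}\le C|y|^{-2}$ and $W$ is bounded below, we also have $w\to w_\infty$ in $L^2$ and $e^w\to e^{w_\infty}$ in $L^1$. As $\cR\to0$, \eqref{w} shows that $w_\infty$ is a weak stationary solution. The convergence of $u$ follows from \eqref{rate} and parabolic regularity. Finally, $\lambda e^{u_\infty}=(2+o(1))|x|^{-2}$, and $2$ exceeds the Hardy constant $\frac14$. So the linearized quadratic form is negative on functions supported in infinitely many disjoint annuli, and the Morse index is infinite. \qed

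\appendix
\section{Boundedness in dimensions one and two}
\begin{proof}[Proof of Theorem \ref{dim}(i)]
We use an energy argument in the spirit of \cite{F}. In this proof $\|\cdot\|$ is the norm of $L^2(\Omega)$. The function $v=u-\log K$ solves $\pl_tv=\Delta v+\lambda Ke^v$ with zero boundary values, and it is bounded below. The energy
\[
\mathcal E=\frac12\|\nabla v\|^2-\int_\Omega\lambda Ke^v
\]
satisfies $d\mathcal E/dt=-\|\pl_tv\|^2$. Moreover, for some $c,C>0$,
\begin{equation}\label{L2}
\frac12\frac d{dt}\|v\|^2=-2\mathcal E+\int_\Omega\lambda K(v-2)e^v\ge-2\mathcal E+c\|v\|^4-C.
\end{equation}
If the last expression were positive at some time, then $\|v\|$ would blow up in finite time. Hence $\mathcal E$ and $\|v\|$ are bounded for $t\ge1$, and $\int_1^\infty\|\pl_tv\|^2dt<\infty$.

At every time with $\|\pl_tv\|\le1$, \eqref{L2} bounds $\int_\Omega e^v$, and so $\|\nabla v\|\le C_0$. As long as $\|\nabla v\|\le C_0+1$, the Moser--Trudinger inequality (or the Sobolev embedding if $N=1$) bounds $\|e^v\|$. Then
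\[
\frac d{dt}\|\nabla v\|^2\le\frac12\|\lambda Ke^v\|^2\le C.
\]
Thus $\|\nabla v\|$ needs a time at least $t_0>0$ to pass from $C_0$ to $C_0+1$. For large $t$, every interval of length $t_0$ contains a time with $\|\pl_tv\|\le1$. It follows that $\|\nabla v\|\le C_0+1$ for all large $t$. Hence $e^v$ is bounded in $L^2$, and the smoothing property of the heat semigroup bounds $v$ in $L^\infty$.
\end{proof}

\end{document}
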